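\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the CR sharp dimension estimate]{A short proof of the sharp dimension estimate of CR holomorphic functions in Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05, 32V20; Secondary 53C17, 53C25.}
\keywords{CR holomorphic function, Sasakian manifold, Horizontal energy, Sharp dimension estimate.}

\begin{abstract}
Chang, Han and Lin showed that a complete noncompact Sasakian manifold of nonnegative pseudohermitian bisectional curvature carries no more Reeb invariant CR holomorphic functions of a given polynomial growth than the Heisenberg group does. We derive this estimate from the second variation of the horizontal energy of a single curve. The proof uses no heat equation, no comparison theorem for the distance function and no three-circle theorem, and it needs only nonnegative pseudohermitian sectional curvature.
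\end{abstract}

\maketitle

\section{Introduction}

Motivated by the Liouville theorem of Cheng and Yau (\cite{cy}), Yau asked whether the harmonic functions of a fixed polynomial growth on a complete manifold of nonnegative Ricci curvature form a finite dimensional space. Colding and Minicozzi (\cite{cm}) proved that they do. For a complete noncompact K\"{a}hler manifold $M^{n}$ of nonnegative holomorphic bisectional curvature, Yau conjectured the sharp bound
\[
\dim_{\mathbb{C}}\mathcal{O}_{d}(M^{n})\leq\dim_{\mathbb{C}}\mathcal{O}_{d}(\mathbb{C}^{n})
\]
for the space of holomorphic functions of growth at most $d$. Ni (\cite{n}) obtained it by the heat flow when the volume growth is maximal, and Chen, Fu, Yin and Zhu (\cite{cfyz}) removed the volume condition. G. Liu (\cite{liu}) then found an elliptic proof, valid for nonnegative holomorphic sectional curvature. He deduced a three-circle theorem from the Hessian comparison of Li and Wang (\cite{lw}) and the maximum principle, treating the cut locus by Calabi's trick. Yu and Zhang (\cite{yz}) extended this method to almost Hermitian manifolds.

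Both methods have been taken up for pseudohermitian manifolds of vanishing torsion, that is, for Sasakian manifolds. Chang, Han and Lin proved the CR estimate in \cite{chl1} by means of CR heat kernel bounds, a submean value inequality and a monotonicity formula for the CR heat equation. In \cite{chl2} they gave a second proof, the simplest we know of, assuming only nonnegative pseudohermitian sectional curvature. It follows Liu and passes through a Hessian comparison for the Carnot-Carath\'{e}odory distance $d_{cc}$ and a CR three-circle theorem. The purpose of this paper is to give a direct proof.

Let $(M,J,\theta)$ be a connected pseudohermitian $(2n+1)$-manifold with Reeb field $T$. Fix $x\in M$ and write $r=d_{cc}(x,\cdot)$. As in \cite{chl1} and \cite{chl2}, put
\[
\mathcal{O}^{CR}(M)=\{f\in C^{\infty}(M,\mathbb{C})\ |\ \overline{\partial}_{b}f=0,\ Tf=0\}.
\]
Let $\deg(f)$ be the infimum of those $p\geq0$ for which $|f|\leq C(1+r)^{p}$ on $M$ with some constant $C$, and let $\mathcal{O}_{d}^{CR}(M)$ consist of all $f\in\mathcal{O}^{CR}(M)$ with $\deg(f)\leq d$. We prove the following.

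\begin{theorem}
\label{TA}Let $(M,J,\theta)$ be a complete noncompact pseudohermitian $(2n+1)$-manifold of vanishing torsion. Suppose that its pseudohermitian bisectional curvature, or merely its pseudohermitian sectional curvature, is nonnegative. Then, for every $d\in\mathbb{N}$,
\begin{equation}
\dim_{\mathbb{C}}\mathcal{O}_{d}^{CR}(M)\leq\binom{n+d}{n}=\dim_{\mathbb{C}}\mathcal{O}_{d}^{CR}(\mathbf{H}_{n}), \label{11}
\end{equation}
where $\mathbf{H}_{n}=\mathbb{C}^{n}\times\mathbb{R}$ is the Heisenberg group.
\end{theorem}

It is enough to show that a nonzero $f$ cannot vanish at $x$ to an order higher than its degree. If it did, then $|f|^{2}(r^{-2a}+r^{-2b})$ would attain a positive maximum for two suitable exponents $a<b$. We take a shortest curve $\gamma$ from $x$ to a maximum point and deform it along $zt\gamma^{\prime}(t)$, where $z$ is a small complex number. An average over a circle in the $z$-plane then shows that one and the same number equals both $a$ and $b$.

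\begin{remark}
1. The statement of Theorem \ref{TA} is due to Chang, Han and Lin; only the proof is new. The idea of using the maximum principle in the radial complex line alone is Liu's (\cite{liu}), and our two exponents play the role of his perturbation of $\log r$. Varying a geodesic in the direction $J\gamma^{\prime}$ goes back to Tsukamoto (\cite{ts}), and horizontal index forms on Sasakian manifolds are studied in \cite{bgkt}. Lemma \ref{l32} is the usual horizontal lift of a curve. The final count of Taylor coefficients is the Poincar\'{e}-Siegel argument, as in \cite{m} and \cite{n}.

2. The simplification comes from working with curves, not required to be horizontal, in place of the function $r$. Since $r$ is never differentiated, the cut locus does not enter. Since $f$ is constant along $T$, the vertical part of a curve costs nothing. The second point matters, because $r$ itself does not obey the K\"{a}hler comparison (see Remark \ref{r31}).
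\end{remark}

Section $2$ lists the standard facts that we use. Section $3$ contains two lemmas on the horizontal energy. In Section $4$ we bound the vanishing order and deduce Theorem \ref{TA}.

\section{Preliminaries}

We refer to \cite{dt} for pseudohermitian geometry. Let $\xi=\ker\theta$ and let $\pi:TM\rightarrow\xi$ be the projection along $T$. Vectors in $\xi$ are called horizontal. We set $JT=0$, and we extend the Levi metric to the Webster metric $\langle\ ,\ \rangle$, for which $T$ is a unit normal to $\xi$. A complex number $z=\alpha+i\beta$ acts on $X\in\xi$ by $zX=\alpha X+\beta JX$.

Throughout, $\nabla$ is the Tanaka-Webster connection and $\exp$ is its exponential map, which is used only on short vectors. The tensors $\theta$, $T$, $J$, $\pi$ and $\langle\ ,\ \rangle$ are parallel. When the pseudohermitian torsion vanishes, as we assume from now on, the torsion tensor of $\nabla$ is
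\begin{equation}
\nabla_{X}Y-\nabla_{Y}X-[X,Y]=d\theta(X,Y)T. \label{21}
\end{equation}
In particular $[T,Y]=\nabla_{T}Y$, so the local flow $\varphi_{\tau}$ of $T$ preserves $\theta$ and the metric.

Let $R(X,Y)=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$. The pseudohermitian sectional curvature in the direction $X\in\xi$ is
\[
K(X)=\langle R(JX,X)X,JX\rangle=\langle R(Z,\overline{Z})Z,\overline{Z}\rangle,\qquad Z=\tfrac{1}{\sqrt{2}}(X-iJX),
\]
with the metric extended complex bilinearly. This is the bisectional curvature of the pair $(Z,Z)$. Hence either hypothesis of Theorem \ref{TA} gives $K\geq0$.

We need two more standard facts. Neither involves curvature.

(i) (\cite{fow}) Each point is the center of a chart $(\zeta,u)\in\mathbb{C}^{n}\times\mathbb{R}$ in which $T=\partial/\partial u$ and $T_{1,0}M$ is spanned by the fields $\partial/\partial\zeta^{j}-\theta(\partial/\partial\zeta^{j})T$. In such a chart, every $f\in\mathcal{O}^{CR}(M)$ is a holomorphic function of $\zeta$ alone.

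(ii) (\cite[Chapters 3 and 4]{abb}) The distance $d_{cc}$, the infimum of the lengths of horizontal curves, induces the topology of $M$. If it is complete, then its closed balls are compact, and any two points $x,q$ are joined by a smooth horizontal curve $\gamma:[0,1]\rightarrow M$ of constant speed $d_{cc}(x,q)$. (Minimizers are smooth because a contact structure has no nonconstant abnormal extremals.)

We call $M$ complete if $d_{cc}$ is complete. This covers the case of a complete Webster metric, since $d_{cc}$ dominates the Riemannian distance and gives the same topology.

\section{The Horizontal Energy}

The horizontal energy of an arbitrary smooth curve $c:[0,1]\rightarrow M$ is
\[
E(c)=\int_{0}^{1}|\pi c^{\prime}(t)|^{2}dt.
\]
In this section $\gamma:[0,1]\rightarrow M$ is a smooth horizontal curve with $\gamma(0)=x$. For a small vector field $V$ along $\gamma$, we write $\gamma_{V}(t)=\exp_{\gamma(t)}V(t)$. We first check that the torsion does not appear in the variation of $E$.

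\begin{lemma}
\label{l31}If $V$ is a smooth horizontal vector field along $\gamma$, then, as $s\rightarrow0$,
\begin{equation}
E(\gamma_{sV})=\int_{0}^{1}|\gamma^{\prime}+s\nabla_{t}V|^{2}dt-s^{2}\int_{0}^{1}\langle R(V,\gamma^{\prime})\gamma^{\prime},V\rangle dt+O(|s|^{3}). \label{31}
\end{equation}
\end{lemma}

\begin{proof}
Put $c(s,t)=\gamma_{sV}(t)$, $S=\partial_{s}c$ and $X=\pi\partial_{t}c$. Then $\nabla_{s}S=0$, and so $S$ is horizontal. By (\ref{21}), $\nabla_{s}\partial_{t}c-\nabla_{t}S$ is a multiple of $T$. Applying the parallel tensor $\pi$, we get $\nabla_{s}X=\nabla_{t}S$, and therefore
\[
\nabla_{s}\nabla_{s}X=\nabla_{s}\nabla_{t}S=R(S,\partial_{t}c)S.
\]
At $s=0$ we thus have $X=\gamma^{\prime}$, $\nabla_{s}X=\nabla_{t}V$ and $\nabla_{s}\nabla_{s}X=R(V,\gamma^{\prime})V$. Now expand $|X|^{2}$ to second order in $s$ and integrate in $t$.
\end{proof}

The varied curves need not be horizontal, but the Reeb flow makes them so.

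\begin{lemma}
\label{l32}Let $c_{z}:[0,1]\rightarrow M$ be a smooth family of curves, with a real or complex parameter $z$, such that $c_{0}=\gamma$ and $c_{z}(0)=x$. For small $z$ there is a point $y_{z}$ on the Reeb orbit of $c_{z}(1)$ with
\[
r(y_{z})^{2}\leq E(c_{z}),\qquad\lim_{z\rightarrow0}y_{z}=\gamma(1).
\]
\end{lemma}

\begin{proof}
The function $\tau(t)=\int_{0}^{t}\theta(c_{z}^{\prime})$ tends to $0$ uniformly as $z\rightarrow0$. Hence the curve $\sigma(t)=\varphi_{-\tau(t)}(c_{z}(t))$ is defined for small $z$, and $y_{z}=\sigma(1)$ tends to $\gamma(1)$. We have $\sigma(0)=x$ and
\[
\sigma^{\prime}=d\varphi_{-\tau}\left(c_{z}^{\prime}-\theta(c_{z}^{\prime})T\right)=d\varphi_{-\tau}(\pi c_{z}^{\prime}).
\]
So $\sigma$ is horizontal with speed $|\pi c_{z}^{\prime}|$. By the Cauchy-Schwarz inequality its length is at most $E(c_{z})^{1/2}$.
\end{proof}

\begin{remark}
\label{r31}The following example, which is not used later, shows why we move the endpoint. Normalize $\mathbf{H}_{1}$ so that a horizontal curve from $x=0$ has the Euclidean length of its projection to $\mathbb{C}$, and $u$ is the signed area swept out by the projection. Minimizers project to circular arcs, which gives $r(\zeta,u)=|\zeta|+6u^{2}|\zeta|^{-3}+O(u^{4})$ for $\zeta\neq0$. Along the horizontal line $s\mapsto(\rho+is,\rho s/2)$ we find $r=\rho+2s^{2}/\rho+O(s^{4})$. Thus the Hessian of $r$ in the direction $J\nabla_{b}r$ is $4/\rho$ at $(\rho,0)$, against $1/\rho$ in $\mathbb{C}$. This agrees with the sharp sub-Laplacian bound in \cite{bgkt}. It also shows that the inequality $r_{1\overline{1}}\leq\frac{1}{2r}$, in Lemma 3.1 of the arXiv version of \cite{chl2}, does not hold as stated. The Reeb flow carries $(\rho+is,\rho s/2)$ to $(\rho+is,0)$, where $r$ takes the Euclidean value $|\rho+is|$.
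\end{remark}

\section{Sharp Dimension Estimates}

We begin by noting that $f\circ\exp$ is holomorphic to second order on horizontal complex lines.

\begin{lemma}
\label{l41}Let $f\in\mathcal{O}^{CR}(M)$, $q\in M$ and $w\in\xi_{q}$. There is a polynomial $P\in\mathbb{C}[z]$ such that $f(\exp_{q}(zw))=P(z)+O(|z|^{3})$ as $z\rightarrow0$.
\end{lemma}

\begin{proof}
The equations $\overline{\partial}_{b}f=0$ and $Tf=0$ say that $df\circ J=i\,df$. As $J$ is parallel, the form $B(X,Y)=(\nabla_{X}df)(Y)$ satisfies $B(X,JY)=iB(X,Y)$. It is symmetric by (\ref{21}) and $Tf=0$, hence complex bilinear on $\xi_{q}$. Taylor's formula gives the claim with $P(z)=f(q)+z\,df(w)+\frac{1}{2}z^{2}B(w,w)$.
\end{proof}

We can now compare the vanishing order with the growth.

\begin{proposition}
\label{p41}Let $(M,J,\theta)$ be complete, with vanishing torsion and $K\geq0$, and let $0\leq p<k$. If $f\in\mathcal{O}^{CR}(M)$ satisfies
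\[
|f|\leq Cr^{k}\ \text{ near }x,\qquad|f|\leq C(1+r)^{p}\ \text{ on }M,
\]
then $f\equiv0$.
\end{proposition}

\begin{proof}
Suppose $f\not\equiv0$. Choose $p<a<b<k$ and consider the strictly decreasing function
\[
W(\lambda)=\lambda^{-a}+\lambda^{-b},\qquad\lambda>0.
\]
The continuous function $|f|^{2}W(r^{2})$ on $M\setminus\{x\}$ tends to $0$ both as $r\rightarrow0$ and as $r\rightarrow\infty$. By (ii) it attains a positive maximum at some $q\neq x$, and there is a smooth horizontal curve $\gamma:[0,1]\rightarrow M$ from $x$ to $q$ of constant speed $L=r(q)$. We normalize $f(q)=1$, so that the maximum is $W(L^{2})$.

Let $c_{z}$ be any family as in Lemma \ref{l32}. Since $Tf=0$, we have $f(c_{z}(1))=f(y_{z})$. Also $y_{z}\neq x$ for small $z$, and so
\begin{equation}
|f(c_{z}(1))|^{2}\,W(E(c_{z}))\leq|f(y_{z})|^{2}\,W(r(y_{z})^{2})\leq W(L^{2}). \label{41}
\end{equation}
We apply this inequality to two families.

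(I). Take $V=t(1-t)\nabla_{t}\gamma^{\prime}$. The curves $\gamma_{sV}$ all run from $x$ to $q$, so (\ref{41}) gives $E(\gamma_{sV})\geq L^{2}=E(\gamma)$. The linear term in (\ref{31}) must vanish:
\[
0=\int_{0}^{1}\langle\gamma^{\prime},\nabla_{t}V\rangle dt=-\int_{0}^{1}t(1-t)|\nabla_{t}\gamma^{\prime}|^{2}dt.
\]
Hence $\nabla_{t}\gamma^{\prime}=0$.

(II). For small $z\in\mathbb{C}$, take
\[
c_{z}(t)=\exp_{\gamma(t)}\left(zt\gamma^{\prime}(t)\right).
\]
By (I), $\nabla_{t}(zt\gamma^{\prime})=z\gamma^{\prime}$. The function $z\mapsto E(c_{z})$ is smooth, and (\ref{31}), applied on each real line through $z=0$, gives its Taylor expansion:
\begin{align*}
E(c_{z})&=L^{2}|1+z|^{2}-(\operatorname{Im}z)^{2}\int_{0}^{1}t^{2}K(\gamma^{\prime})\,dt+O(|z|^{3})\\
&\leq L^{2}|1+z|^{2}+O(|z|^{3}).
\end{align*}
By Lemma \ref{l41}, $f(c_{z}(1))=P(z)+O(|z|^{3})$ for a polynomial $P$ with $P(0)=1$. Since $W$ is smooth and decreasing, (\ref{41}) yields
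\[
|P(z)|^{2}\,W(L^{2}|1+z|^{2})\leq W(L^{2})+O(|z|^{3}).
\]
In terms of the functions $g_{m}(z)=L^{-m}(1+z)^{-m}P(z)$, which are holomorphic near $0$, this reads
\begin{equation}
|g_{a}(z)|^{2}+|g_{b}(z)|^{2}\leq|g_{a}(0)|^{2}+|g_{b}(0)|^{2}+O(|z|^{3}). \label{42}
\end{equation}
For a holomorphic function $g$, the mean of $|g|^{2}$ over the circle $|z|=\epsilon$ is at least $|g(0)|^{2}+\epsilon^{2}|g^{\prime}(0)|^{2}$. Averaging (\ref{42}) and letting $\epsilon\rightarrow0$, we obtain $g_{a}^{\prime}(0)=g_{b}^{\prime}(0)=0$. But $g_{m}^{\prime}(0)=L^{-m}(P^{\prime}(0)-m)$. Thus $a=P^{\prime}(0)=b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Take a chart $(\zeta,u)$ centered at $x$ as in (i). Let $\Phi$ send $f\in\mathcal{O}_{d}^{CR}(M)$ to its Taylor polynomial in $\zeta$ of degree at most $d$. This is a linear map into a space of dimension $\binom{n+d}{n}$. Near $x$ we have $|\zeta|\leq Cr$, because $r$ dominates the Riemannian distance from $x$. So $\Phi(f)=0$ implies $|f|\leq C^{\prime}r^{d+1}$ near $x$, and Proposition \ref{p41} with $p=d+\frac{1}{2}$ and $k=d+1$ gives $f\equiv0$. Therefore $\Phi$ is injective, which proves the inequality in (\ref{11}).

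The Heisenberg group is complete and flat, so the inequality applies to it as well. On $\mathbf{H}_{n}$, the length of a horizontal curve is a fixed multiple of the Euclidean length of its projection to $\mathbb{C}^{n}$, whence $|\zeta|\leq Cd_{cc}(0,\cdot)$. Every polynomial in $\zeta$ of degree at most $d$ therefore lies in $\mathcal{O}_{d}^{CR}(\mathbf{H}_{n})$. This proves the equality in (\ref{11}).
\end{proof}

\end{document}
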